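# Star Products that are induced by Complex Drinfel'd Twists

Claude

*Autonomous unpublished manuscript*

## Summary

We study which symplectic manifolds can be quantized by a Drinfel'd twist when the Lie algebra, like the observables, is complex. For abelian twists we give a complete answer on every symplectic manifold, compact or not: such a twist exists if and only if two topological conditions hold. For arbitrary twists we find two obstructions and prove that, on manifolds of finite homotopy type, there are no others after multiplication by a Euclidean phase space. For simply connected manifolds and for surfaces no such factor is needed. In particular, the pretzel surfaces of genus $g>1$, which have no real twist star product, carry a global Weyl–Moyal product, and the sphere is the only symplectic surface without a complex twist. The main tool is a global Darboux theorem with complex coordinates, which we prove as an $h$-principle.

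## 1 Introduction

### Deformation Quantization

A star product [2] on a symplectic manifold $(M,\omega)$ is an associative unital product $f\star g=fg+\sum_{k\ge1}\hbar^kC_k(f,g)$ on $C^\infty(M,\mathbb C)[[\hbar]]$, with bidifferential operators $C_k$, such that $C_1(f,g)-C_1(g,f)=\{f,g\}$. We absorb the customary factor $i$ into $\hbar$. Star products always exist [8]. The simplest one is the Weyl–Moyal product
$$
f\star g=m\circ\exp\Big(\frac{\hbar}{2}\sum_{i=1}^n(X_i\otimes Y_i-Y_i\otimes X_i)\Big)(f\otimes g),\tag{1.1}
$$
where $m$ is pointwise multiplication. The formula makes sense whenever the Poisson bivector is $\pi=\sum_i X_i\wedge Y_i$ for commuting vector fields $X_i,Y_i$. These vector fields may be complex.

### Drinfel'd Twists

Let $\mathfrak g$ be a Lie algebra. A *twist* is an element $\mathcal F=1\otimes1+O(\hbar)$ of $(\mathcal U\mathfrak g\otimes\mathcal U\mathfrak g)[[\hbar]]$ with
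$$
\mathcal F_{12}(\Delta\otimes1)\mathcal F=\mathcal F_{23}(1\otimes\Delta)\mathcal F,\qquad(\epsilon\otimes1)\mathcal F=(1\otimes\epsilon)\mathcal F=1 .
$$
A *twist star product* is a star product $f\star g=m(\mathcal F^{-1}\rhd(f\otimes g))$, where $\rhd$ makes the functions a $\mathcal U\mathfrak g[[\hbar]]$-module algebra. We call it *abelian* if $\mathfrak g$ is abelian, as in (1.1).

Weber [23] and Bieliavsky, Esposito, Waldmann and Weber [3] proved that a compact symplectic manifold with a twist star product for a *real* Lie algebra is homogeneous. They deduced that the torus is the only compact surface with such a product. Their argument integrates the action of $\mathfrak g$, and this is impossible for complex vector fields. D'Andrea and Weber [5] found an obstruction in terms of equivariant line bundles. It excludes twists on $\mathbb{CP}^{n-1}$ based on $\mathcal U\mathfrak{gl}_n(\mathbb C)$ and its sub-bialgebras.

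**In this paper Lie algebras are complex** unless we say otherwise, and $(M,\omega)$ is connected of dimension $2n$. A *symplectic bundle* is a complex vector bundle with a non-degenerate skew complex-bilinear form, for instance $T_{\mathbb C}M=TM\otimes\mathbb C$. It is *flat* if it has a flat connection preserving the form. Isomorphisms and trivializations of symplectic bundles must preserve the forms. We consider four conditions.

- **(T)** The symplectic bundle $T_{\mathbb C}M$ is trivial.
- **(C)** There are $a_i,b_i\in H^1(M,\mathbb C)$ with $[\omega]=\sum_{i=1}^na_i\cup b_i$.
- **(T′)** There is a flat symplectic bundle $E$ such that $T_{\mathbb C}M\oplus E$ is trivial.
- **(C′)** There are a flat complex vector bundle $V$ and classes $a\in H^1(M,V)$, $b\in H^1(M,V^*)$ with $[\omega]=\langle a\cup b\rangle$.

**Main Theorem.**

*i.) $M$ has an abelian twist star product if and only if (T) and (C) hold. In that case $M$ has a global Weyl–Moyal product (1.1).*

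*ii.) If $M$ has any twist star product, then (T′) and (C′) hold. Conversely, if they hold and $M$ has the homotopy type of a finite complex, then $M\times\mathbb R^{2k}$ has a twist star product for all large $k$.*

*iii.) A simply connected $M$ has a twist star product if and only if $\omega$ is exact and (T) holds. A surface has a twist star product if and only if it is not the sphere.*

Theorem 4.1 extends i.) to every Lie algebra of dimension $2n$ with a non-degenerate $r$-matrix.

The existence statements come from Theorem 3.6, a global Darboux theorem. Its simplest case says that (T) and (C) are equivalent to
$$
\omega=\sum_{i=1}^n\alpha_i\wedge\beta_i\quad\text{with closed complex one-forms }\alpha_i,\beta_i .
$$
For real forms on a compact manifold this equation forces $M$ to be a torus. For complex forms only topology obstructs it. The solutions are equivariant immersions of the universal cover into $\mathbb C^{2n}$ which are I-Lagrangian and R-symplectic in Sjöstrand's terminology [21].

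The proof combines Gromov's flexible sheaves [15] with the approximation method of Andersén–Lempert [1] and Forstnerič–Rosay [13]. The symplectic form of that method is due to Forstnerič [10]; see also [12] and [19]. Gromov's theorem on isosymplectic immersions does not apply, because the complexified differential of our maps is invertible and there is no normal direction. Earlier $h$-principles along totally real submanifolds [11, 14] concern open conditions, whereas here a form is prescribed exactly. The new step is Proposition 3.4, which cuts off a deformation of solutions inside thin slabs.

### Outlook

For a fixed manifold and Lie algebras of dimension greater than $2n$, we do not obtain an exact criterion in general. It remains open when the factor $\mathbb R^{2k}$ in ii.) can be omitted. We also do not claim that the star products constructed here are Hermitian.

### Organization

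Section 2 derives the obstructions from a flat connection. Section 3 proves the global Darboux theorem and is independent of twists. Section 4 uses it to prove i.) and ii.). Section 5 proves iii.) and gives examples.

## 2 $r$-Matrices and Flat Connections

We first pass to the classical limit. A twist star product then becomes a Maurer–Cartan form, from which both obstructions can be read off.

### 2.1 Twist Structures

We use two known facts, valid over $\mathbb R$ and $\mathbb C$.

First, the skew part of the first order of $\mathcal F^{-1}$ is an $r$-matrix $r\in\Lambda^2\mathfrak g$. The action $\rhd$ reduces modulo $\hbar$ to a homomorphism $\phi$ from $\mathfrak g$ to the vector fields, and $\phi(r)=\pi$. One may replace $\mathfrak g$ by the finite-dimensional Etingof–Schiffmann subalgebra, in which $r$ is non-degenerate. Then $\varpi=r^{-1}$ is a $2$-cocycle, and conversely the inverse of a non-degenerate $2$-cocycle is an $r$-matrix [3, Section 2], [23].

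Second, every $r$-matrix is the classical limit of a twist [6, 7].

Hence $M$ has a twist star product if and only if it has a structure of the following kind.

**Definition 2.1.** A *twist structure* on $M$ consists of a finite-dimensional Lie algebra $\mathfrak g$, a non-degenerate $2$-cocycle $\varpi$ on $\mathfrak g$, and a homomorphism $\phi\colon\mathfrak g\to\Gamma^\infty(T_{\mathbb C}M)$ with $\phi(\varpi^{-1})=\pi$.

For a $\mathfrak g$-valued one-form $\theta$ we write $\theta^*\varpi$ for the two-form $(v,w)\mapsto\varpi(\theta v,\theta w)$. We call $\theta$ a *Maurer–Cartan form* if $d\theta(v,w)+[\theta v,\theta w]=0$.

### 2.2 The Flat Bundles of a Twist Structure

The next lemma refines the flat contravariant connection which Boucetta [4] attached to an action of an $r$-matrix.

**Lemma 2.2.** *Given a twist structure, let $\mathfrak h\subset M\times\mathfrak g$ be the pointwise kernel of $\phi$. There is a Maurer–Cartan form $\theta$ with $\theta^*\varpi=\omega$ and an orthogonal decomposition $M\times\mathfrak g=\theta(T_{\mathbb C}M)\oplus\mathfrak h$. The flat connection $\nabla=d+\operatorname{ad}\theta$ preserves $\mathfrak h$ and $\varpi|_{\mathfrak h}$.*

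*Proof.* Define $\theta$ by $\varpi(\theta v,x)=\omega(v,\phi x)$ for all $x\in\mathfrak g$. The equation $\phi(\varpi^{-1})=\pi$ says that $\phi\theta=\mathrm{id}$. This gives $\theta^*\varpi=\omega$ and the decomposition. The form $\tau=\varpi-\phi^*\omega$ has kernel $\theta(T_{\mathbb C}M)$ and equals $\varpi$ on $\mathfrak h$.

On $C^\infty(M,\mathfrak g)$ consider the bracket of the action Lie algebroid,
$$
[\![x,y]\!]=[x,y]+\phi(x)y-\phi(y)x .
$$
The map $\phi$ sends it to the bracket of vector fields. Both $\varpi$ and $\phi^*\omega$ are closed forms of this algebroid, so
$$
\sum_{\text{cyclic}}\big(\phi(x)\tau(y,z)-\tau([\![x,y]\!],z)\big)=0.\tag{2.1}
$$
For $x=\theta v$ and $y=\theta w$, equation (2.1) shows that $[\![\theta v,\theta w]\!]$ lies in the kernel of $\tau$. Applying $\phi$, we see that it equals $\theta[v,w]$. This is the Maurer–Cartan equation.

If $y$ is a section of $\mathfrak h$, then $\nabla_vy=[\![\theta v,y]\!]$ is again a section of $\mathfrak h$. Finally, (2.1) with $x=\theta v$ and sections $y,z$ of $\mathfrak h$ reads $v\,\varpi(y,z)=\varpi(\nabla_vy,z)+\varpi(y,\nabla_vz)$. ∎

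**Proposition 2.3.** *A manifold with a twist structure satisfies (T′) and (C′).*

*Proof.* Lemma 2.2 gives (T′) with $E=\mathfrak h$.

For (C′) we make $\varpi$ a coboundary in a finite-dimensional module, an idea due to Hochschild [17]. Let $\hat{\mathfrak g}=\mathfrak g\oplus\mathbb Cz$ be the central extension defined by $\varpi$. By Ado's theorem it has a faithful representation in which $z$ is nilpotent. Let $A$ be the Zariski closure of the corresponding linear group.

The subgroup $Z=\exp(\mathbb Cz)$ is central and isomorphic to the additive group, and $A/Z$ is affine. So the principal bundle $A\to A/Z$ is algebraically trivial. Letting $\hat{\mathfrak g}$ act by left-invariant derivations, we obtain a regular function $F$ on $A$ with $zF=1$.

Put $\gamma(x)=xF$ for $x\in\mathfrak g$. These functions and the constant $1$ generate a finite-dimensional module $W$. It is killed by $z$, so it is a $\mathfrak g$-module, and
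$$
x\gamma(y)-y\gamma(x)-\gamma([x,y])=\varpi(x,y)\,1 .
$$
Give $M\times W$ the flat connection $D=d+\theta$. The section $1$ is parallel, and $\beta=\gamma\circ\theta$ satisfies $D\beta=\omega\,1$. Hence $\beta$ defines a closed one-form $\bar\beta$ with values in $V=(M\times W)/\mathbb C1$.

Choose $\varepsilon\in W^*$ with $\varepsilon(1)=1$. Then $D\varepsilon$ is a closed one-form with values in $V^*$, and
$$
d\langle\varepsilon,\beta\rangle=\langle D\varepsilon\wedge\bar\beta\rangle+\omega .
$$
This proves (C′). ∎

## 3 Complex Darboux Maps

In this section $G$ is a simply connected complex Lie group of complex dimension $2n$, and $\Omega$ is a left-invariant holomorphic symplectic form on $G$. For abelian twists one only needs $G=\mathbb C^{2n}$. We study smooth maps $u$ from a real symplectic manifold of dimension $2n$ to $G$ with $u^*\Omega=\omega$. The complex-linear extension of $du$ is then invertible.

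### 3.1 The Darboux Equation

The group $G$ is Stein [20] and $H^1(G,\mathbb C)=H^2(G,\mathbb C)=0$. Thus $\Omega=d\lambda$ with $\lambda$ holomorphic. Put
$$
\hat G=G\times\mathbb C,\qquad\vartheta=\lambda+dc .
$$
A holomorphic function $H$ on an open subset of $G$ defines vector fields
$$
\iota_{X_H}\Omega=-dH,\qquad\hat X_H=X_H+(H-\lambda(X_H))\partial_c ,
$$
and $\hat X_H$ preserves $\vartheta$.

Right-invariant vector fields on $G$ are complete and Hamiltonian. The Hamiltonians of a basis form a local biholomorphism $\mu\colon G\to\mathbb C^{2n}$. If $\ell$ is a linear form, then $\ell\circ\mu$ has a complete Hamiltonian flow and is constant along it. Therefore
$$
\hat X_F\ \text{ is complete in complex time for every }F=(\ell\circ\mu)^d,\ d\ge0.\tag{3.1}
$$
We use the local coordinates $\mu\times\mathrm{id}$ to add small vectors to points of $\hat G$ and to subtract nearby points.

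Let $\omega_0=d\lambda_0$ be the standard form on $\mathbb R^{2n}$, with $\lambda_0$ real and linear. The *defect* of a smooth map $\psi=(u,f)$ from an open subset of $\mathbb R^{2n}$ to $\hat G$ is
$$
\beta(\psi)=\psi^*\vartheta-\lambda_0 .
$$
We call $\psi$ a *solution* if its defect vanishes. A *family near a compact set* consists of maps defined on a common neighborhood of that set and depending continuously, in the $C^\infty$-topology, on a parameter in a compact polyhedron. Closeness always refers to this topology.

For a solution $\psi=(u,f)$ and a complex function $h$, define $Z_h$ by $\iota_{Z_h}\omega_0=-dh$ and put
$$
Y_\psi(h)=\big(du(Z_h),\ h-\lambda(du(Z_h))\big).
$$
The linearized equation at $\psi$ is $d(\vartheta(\dot\psi))+\Omega(\dot u,du)=0$. Its solutions are exactly the variations $\dot\psi=Y_\psi(h)$, where $h=\vartheta(\dot\psi)$.

Small defects can be removed by applying Moser's argument twice.

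**Lemma 3.1.** *There is an operator $\Pi$, involving no choices, with the following properties. Let $\psi_0$ be a solution on $U$ and let $L\subset U$ be compact. For $\psi$ close to $\psi_0$, the map $\Pi\psi$ is a solution on a fixed neighborhood of $L$ and depends continuously on $\psi$. Moreover:*

*i.) $\Pi\psi=\psi$ outside the support of $\beta(\psi)$. If this support lies in $L$, then $\Pi\psi$ is a solution on the whole domain of $\psi$.*

*ii.) $\Pi$ preserves smooth dependence on parameters. If the maps $\psi_\delta$ are bounded in every $C^k$-norm and $\beta(\psi_\delta)=O(\delta^2)$ in every $C^k$-norm, then $\Pi\psi_\delta-\psi_\delta=O(\delta^2)$ in every $C^k$-norm.*

*iii.) Let $\psi_{p,s}(x)$ be given in the coordinates $\mu\times\mathrm{id}$ by a family of polynomials in $(x,s)$ of bounded degree. Then $\Pi\psi_{p,s}$ extends holomorphically in $(x,s)$ to a complex neighborhood of $L\times[0,1]$ independent of $p$, and the extension is continuous in $p$.*

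*Proof.* Write $\psi=(u,f)$ and $\beta=\beta(\psi)$. For small $y\in\mathbb R^{2n}$ put
$$
\mathcal E(x,y)=\big(u(x)+i\,du_x(y),\,f(x)\big),\qquad\alpha_\tau=\operatorname{Im}\mathcal E^*\vartheta-(1-\tau)\operatorname{Im}\beta ,
$$
where $\beta$ is pulled back along $(x,y)\mapsto x$ and $0\le\tau\le1$. The first component of $\mathcal E$ is a local diffeomorphism near $L\times\{0\}$, and $\operatorname{Im}\Omega$ is a real symplectic form. Since $\beta$ is small, $d\alpha_\tau$ is symplectic on a fixed neighborhood of $L\times\{0\}$. The form $\alpha_0$ restricts to zero on $\{y=0\}$.

Define $Z_\tau$ by $\iota_{Z_\tau}d\alpha_\tau=-\operatorname{Im}\beta$, and let $g_\tau$ be its flow. Then
$$
g_1^*\alpha_1=\alpha_0+dk,\qquad k=\int_0^1g_\tau^*(\alpha_\tau(Z_\tau))\,d\tau .
$$
Hence the map $\psi_1(x)=\mathcal E(g_1(x,0))-(0,ik(x,0))$ has a real and small defect $\beta_1$.

Now apply the same argument on $\mathbb R^{2n}$ to the real forms $\lambda_0+\tau\beta_1$. It gives a map $g'$ close to the identity and a function $k'$ with $g'^*(\lambda_0+\beta_1)=\lambda_0+dk'$. Put $\Pi\psi=\psi_1\circ g'-(0,k')$.

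Both vector fields vanish over the complement of the support of $\beta$, which gives i.). Their $C^k$-norms are bounded by a constant times a higher norm of $\beta$. Properties ii.) and iii.) follow from the smooth and holomorphic dependence of flows on their data. For iii.) one complexifies real and imaginary parts separately. ∎

We mostly use $\Pi$ to patch. If $\psi,\psi'$ are solutions which are close near the compact support of a cutoff function $\zeta$, then $\Pi(\psi+\zeta(\psi'-\psi))$ is a solution. It equals $\psi'$ on the interior of $\{\zeta=1\}$ and equals $\psi$ outside $\operatorname{supp}\zeta$.

### 3.2 Approximation by Automorphisms

Call a smooth map $v$ from an open subset of $\mathbb R^{2n}$ to $\mathbb C^{2n}$ *convex on* a compact set $K$ if three conditions hold: $v|_K$ is injective, $v(K)$ is polynomially convex, and the complex-linear extension of $dv$ is invertible along $K$. A solution $(u,f)$ is called convex on $K$ if $\mu\circ u$ is. Every solution is convex on a single point. The following stability property is standard; compare [9].

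**Lemma 3.2.** *If $v$ is convex on $K$, then $K$ has a compact neighborhood $K'$ such that every map close to $v$ is convex on every compact subset of $K'$.*

*Proof.* The map $\mathcal E_v(x,y)=v(x)+i\,dv_x(y)$ is a diffeomorphism near $K\times\{0\}$. The function $\varrho_v=|y|^2\circ\mathcal E_v^{-1}$ is strictly plurisubharmonic near $v(K)$.

Since $v(K)$ is polynomially convex, it lies in an open polynomial polyhedron $O$ so small that $\varrho_{v'}$ is defined and strictly plurisubharmonic on $O$ for all $v'$ close to $v$. Choose $K'$ such that all these $v'$ embed $K'$ into $O$, have invertible complexified differential there, and satisfy $\varrho_{v'}\circ v'=0$ on $K'$.

Let $L\subset K'$ be compact. The polynomial hull of $v'(L)$ lies in $O$ and equals its hull with respect to plurisubharmonic functions on $O$ [18, Theorem 4.3.4]. Given $z\in O\setminus v'(L)$, add to $\varrho_{v'}$ a small bump function which is positive at $z$ and zero on $v'(L)$. The sum is plurisubharmonic, vanishes on $v'(L)$, and is positive at $z$. So $z$ is not in the hull. ∎

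A deformation which stays convex can be extended, however large it is. Write $s^+=\max(s,0)$.

**Lemma 3.3.** *Let $K\subset D\subset\mathbb R^{2n}$ be compact. Let $\psi_p$ be a family of solutions near $D$. Let $\kappa_{p,s}$, $s\in[0,1]$, be a family of solutions near $K$, all convex on $K$, with $\kappa_{p,0}=\psi_p$ near $K$. Then there is a family of solutions $\chi_{p,s}$, $s\in[-1,1]$, near $D$ such that $\chi_{p,-1}=\psi_p$, and $\chi_{p,s}=\kappa_{p,s^+}$ near $K$.*

*Proof.* By Lemma 3.2 and compactness, choose small compact neighborhoods $K_1\subset\operatorname{int}K_2$ of $K$ such that every map close to some $\kappa_{p,s}$ is convex on $K_1$. Take a cutoff function $\zeta_1$ supported in $\operatorname{int}K_1$ and equal to $1$ near $K$. Take $\zeta_2$ supported in $\operatorname{int}K_2$ and equal to $1$ near $K_1$.

It suffices to find solutions $\chi'_{p,s}$ near $D\cup K_2$, with $\chi'_{p,-1}=\psi_p$, which are as close as we like to $\kappa_{p,s^+}$ on $K_1$. We can then put
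$$
\chi_{p,s}=\Pi\big(\chi'_{p,s}+\zeta_1(\kappa_{p,s^+}-\chi'_{p,s})\big).
$$

*Step 1: analytic approximation.* Approximate $\kappa_{p,s}$ near $K_2$ by polynomials in $(x,s)$, using a partition of unity in $p$, and apply $\Pi$. This gives solutions $a_{p,s}=(u_{p,s},f_{p,s})$ close to $\kappa_{p,s}$ which extend holomorphically as in Lemma 3.1 iii.). For $-1\le s\le0$ put
$$
\chi'_{p,s}=\Pi\big(\psi_p+(1+s)\zeta_2(a_{p,0}-\psi_p)\big).
$$
Then $\chi'_{p,0}=a_{p,0}$ near $K_1$.

*Step 2: polynomial Hamiltonians.* The holomorphic extensions of $v_{p,s}=\mu\circ u_{p,s}$ are biholomorphic on a common complex neighborhood $N$ of $K_1$. Define
$$
H_{p,s}=\vartheta(\partial_sa_{p,s})\circ v_{p,s}^{-1}\quad\text{on }v_{p,s}(N).
$$
The linearized equation, extended holomorphically, says that $\partial_sa_{p,s}=\hat X_{H_{p,s}\circ\mu}\circ a_{p,s}$ on $N$.

Each set $v_{p,s}(K_1)$ has a compact polynomially convex neighborhood inside $v_{p,s}(N)$. The same neighborhood works for nearby parameters. By compactness there is a radius $\varrho>0$ such that the $\varrho$-neighborhood of every $v_{p,s}(K_1)$ lies in such a set. By the Oka–Weil theorem and a partition of unity in $(p,s)$, we can approximate $H_{p,s}$ arbitrarily well on this $\varrho$-neighborhood by a family of polynomials $R_{p,s}$ of bounded degree.

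By Gronwall's inequality, the flow of the time-dependent field $\hat X_{R_{p,s}\circ\mu}$ carries $a_{p,0}$ arbitrarily close to $a_{p,s}$. This holds uniformly on a fixed complex neighborhood of $K_1$.

*Step 3: complete flows.* Powers of linear forms span the polynomials. So
$$
R_{p,s}\circ\mu=\sum_{l=1}^{q}c_l(p,s)F_l
$$
with continuous coefficients and with $F_l$ as in (3.1). Divide $[0,1]$ into many equal intervals, and each of these into $q$ equal parts. On the $l$-th part follow the field $q\,c_l(p,s)\hat X_{F_l}$.

By (3.1), the resulting flow $\Psi_{p,s}$ consists of biholomorphisms of all of $\hat G$. They preserve $\vartheta$, depend continuously on $(p,s)$, and satisfy $\Psi_{p,0}=\mathrm{id}$. As the subdivision is refined, they converge to the flow of Step 2, uniformly on the compact set of initial values considered there. This is the usual product formula for flows.

Cauchy's estimates turn uniform approximation on a complex neighborhood into $C^\infty$-approximation on $K_1$. So we may take $\chi'_{p,s}=\Psi_{p,s}\circ\chi'_{p,0}$ for $0\le s\le1$. ∎

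### 3.3 Flexibility

We now remove the convexity assumption. The idea is to break a deformation into small steps whose Hamiltonians lie on one of the two lines $e^{\pm i\pi/4}\mathbb R$. A step of this kind cannot push one face of a thin slab through the other.

**Proposition 3.4.** *Let $\xi\colon U\to[0,1]$ be a smooth function with compact support in an open set $U\subset\mathbb R^{2n}$. Let $\psi_{p,t}$, $t\in[0,1]$, be a family of solutions on $U$. Then there is a family of solutions $\chi_{p,s}$, $s\in[0,1]$, on $U$ such that:*

*i.) $\chi_{p,0}=\psi_{p,0}$, and $\chi_{p,s}=\psi_{p,0}$ on $\{\xi\le1/4\}$ for all $s$;*

*ii.) $\chi_{p,1}=\psi_{p,1}$ on $\{\xi\ge3/4\}$;*

*iii.) if $\psi_{p,t}$ is independent of $t$ for some $p$, then for this $p$ we have $\chi_{p,s}=\psi_{p,0}$ on $\{\xi\ge3/4\}$ for all $s$.*

*Proof.* We omit $p$ from the notation. All choices and estimates are uniform in $p$. Only a neighborhood of $\operatorname{supp}\xi$ matters, so we may shrink $U$.

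We may assume that $\psi_t$ is smooth in $t$, with all derivatives continuous in $p$. Indeed, subdivide $[0,1]$ finely, join consecutive solutions by straight segments, apply $\Pi$, and reparametrize so that the path is stationary near the break points. This preserves the endpoints and the constant paths.

*Step 1: small steps.* By Lemma 3.2, cover $\operatorname{supp}\xi$ by open balls $B_1,\dots,B_m$ with closures in $U$ such that every $\psi_t$ is convex on every compact subset of each $\bar B_i$. Choose real functions $\rho_i$ supported in $B_i$ whose sum is $1$ on an open neighborhood $U_0$ of $\operatorname{supp}\xi$. Choose cutoff functions $\zeta_i$ supported in $B_i\cap U_0$ such that the interiors of the sets $\{\zeta_i=1\}$ cover $\operatorname{supp}\xi$.

Write
$$
\vartheta(\partial_t\psi_t)=e^{i\pi/4}h'+e^{-i\pi/4}h''
$$
with real functions $h',h''$. Let $h_1,\dots,h_{2m}$ be the functions $e^{i\pi/4}\rho_ih'$ and $e^{-i\pi/4}\rho_ih''$. They depend on $t$, and $\sum_jY_{\psi_t}(h_j)=\partial_t\psi_t$ on $U_0$.

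Let $\delta=1/N$ with $N$ large, and fix $t\in\{0,\delta,\dots,1-\delta\}$. We pass from $\psi_t$ to $\psi_{t+\delta}$ by $3m$ paths of solutions $\kappa_{j,s}$, $s\in[0,1]$. Start with $\kappa_{1,0}=\psi_t$, let $\kappa_{j+1,0}=\kappa_{j,1}$, and define
$$
\begin{aligned}
\kappa_{j,s}&=\Pi\big(\kappa_{j,0}+s\delta\,Y_{\psi_t}(h_j)\big)&&\text{for }j\le2m,\\
\kappa_{j,s}&=\Pi\big(\kappa_{j,0}+s\,\zeta_{j-2m}(\psi_{t+\delta}-\kappa_{j,0})\big)&&\text{for }2m<j\le3m .
\end{aligned}
$$
In the first line the defect is $O(\delta^2)$, because $\kappa_{j,0}=\psi_t+O(\delta)$ and $Y_{\psi_t}(h_j)$ solves the linearized equation. By Lemma 3.1 ii.) we get $\kappa_{2m,1}=\psi_{t+\delta}+O(\delta^2)$ on $U_0$. So all increments in the second line are $O(\delta^2)$. Setting $h_j=0$ for $j>2m$, we have for all $j$
$$
\kappa_{j,0}=\psi_t+O(\delta),\qquad\kappa_{j,s}-\kappa_{j,0}=s\delta\,Y_{\psi_t}(h_j)+O(\delta^2)\tag{3.2}
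$$
in every $C^k$-norm on compact sets.

By Lemma 3.1 i.), each path is constant outside a compact subset of one of the balls. Also, a step of the second kind preserves equality with $\psi_{t+\delta}$ on any open set where it already holds. Hence $\kappa_{3m,1}=\psi_{t+\delta}$ near $\operatorname{supp}\xi$.

Doing this for every $t$ gives $J=3mN$ paths. We number them consecutively by $j=1,\dots,J$, with the corresponding functions $h_j$. Near $\operatorname{supp}\xi$ each path starts where the previous one ends, and together they lead from $\psi_0$ to $\psi_1$.

*Step 2: one slab for each step.* Put $\epsilon=1/(2J)$ and $a_j=\frac14+j\epsilon$. Note that $\delta/\epsilon=6m$. Let $B$ be the ball belonging to the $j$-th path, and set
$$
D=\bar B\cap\{a_{j-1}\le\xi\le a_j\},\qquad K=D\cap\big(\partial B\cup\{\xi=a_{j-1}\}\cup\{\xi=a_j\}\big).
$$
Near $K$ define a path of solutions $\kappa'_s$ as $\kappa_{j,s}$ where $\xi>a_j-\epsilon/2$, and as $\kappa_{j,0}$ elsewhere. It is smooth near $K$, since the $j$-th path is constant near $\partial B$.

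We claim that for large $N$ all the $\kappa'_s$ are convex on $K$, for all $p$ and $j$.

Let $v_{j,s}$ and $v_t$ be the compositions of $\mu$ with the $G$-components of $\kappa_{j,s}$ and $\psi_t$. Consider the map
$$
v=v_{j,0}+\frac{\xi-a_{j-1}}{\epsilon}\,(v_{j,s}-v_{j,0}).
$$
On $K$ it takes the same values as the map to $\mathbb C^{2n}$ associated with $\kappa'_s$. As $\kappa'_s$ is a solution, it suffices to prove that $v$ is convex on $K$. By (3.2),
$$
v=v_t+6ms\,(\xi-a_{j-1})\,dv_t(Z_{h_j})+O(\delta).
$$

Suppose that the claim fails along a sequence $N\to\infty$. Pass to a subsequence along which $p,t,s$ converge, $a_{j-1}$ converges to some $a$, and $j$ is constant modulo $3m$. Then $v$ converges in $C^\infty$ to
$$
v_\infty=v_t+6ms\,(\xi-a)\,dv_t(Z),
$$
where $Z$ is $e^{\pm i\pi/4}$ times a real vector field. On $K_\infty=\bar B\cap\{\xi=a\}$ we have $v_\infty=v_t$ and
$$
dv_\infty=dv_t\circ(\mathrm{id}+6ms\,Z\otimes d\xi).
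$$
The last factor has determinant $1+6ms\,d\xi(Z)$. This number lies on the line $1+e^{\pm i\pi/4}\mathbb R$, so it is not zero. Thus $v_\infty$ is convex on $K_\infty$. The sets $K$ eventually lie in any given neighborhood of $K_\infty$, so Lemma 3.2 gives a contradiction. This proves the claim.

*Step 3: assembling the steps.* Fix such an $N$. We construct solutions $\chi^j$ on $U$, starting with $\chi^0=\psi_0$, such that $\chi^j=\kappa_{j,1}$ near $\{\xi\ge a_j\}$ for $j\ge1$.

Given $\chi^{j-1}$, it equals $\kappa_{j,0}$ near $\{\xi\ge a_{j-1}\}$. Apply Lemma 3.3 to $K\subset D$, the solution $\kappa_{j,0}$ and the path $\kappa'_s$. Use the resulting homotopy on $D$, use $\kappa_{j,s^+}$ on $\{\xi\ge a_j\}$, and keep $\chi^{j-1}$ everywhere else. These prescriptions agree near the places where they meet. They define a homotopy of solutions on $U$ from $\chi^{j-1}$ to the required $\chi^j$.

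Concatenate these $J$ homotopies. Properties i.) and ii.) hold by construction. If $\psi_t$ is independent of $t$, then all $\kappa_{j,s}$ equal $\psi_0$, which gives iii.). ∎

Following Gromov, a sheaf is called *flexible* if, for all compact sets $C'\subset C$, restriction from germs along $C$ to germs along $C'$ has the homotopy lifting property for families.

**Proposition 3.5.** *The sheaf of solutions on $\mathbb R^{2n}$ is flexible.*

*Proof.* Let $\sigma_p$ be a family of solutions near $C$. Let $\psi_{p,t}$ be a homotopy on an open neighborhood $U$ of $C'$ with $\psi_{p,0}=\sigma_p$ on $U$. Choose $\xi$ equal to $1$ near $C'$ and $\zeta$ equal to $1$ near $\operatorname{supp}\xi$, both with compact support in $U$.

For a small $\tau>0$ write $t_0=\min(t,\tau)$. The solutions
$$
\sigma_{p,t}=\Pi\big(\sigma_p+\zeta(\psi_{p,t_0}-\sigma_p)\big)
$$
are defined near $C$, and equal $\psi_{p,t_0}$ near $\operatorname{supp}\xi$.

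Apply Proposition 3.4, with parameter $(p,t)$, to the part of the given homotopy between $t_0$ and $t$. We obtain solutions $\chi_{(p,t),s}$. On $\operatorname{supp}\xi$ replace $\sigma_{p,t}$ by $\chi_{(p,t),\min(1,t/\tau)}$. By i.) this is a family of solutions near $C$ starting at $\sigma_p$. Near $C'$ it equals $\psi_{p,t}$, by iii.) for $t\le\tau$ and by ii.) for $t\ge\tau$. ∎

### 3.4 The Global Darboux Theorem

We use Gromov's homomorphism theorem [15, Section 2.2.1]:

> A homomorphism of flexible continuous sheaves on a manifold which is a weak homotopy equivalence on every stalk is a weak homotopy equivalence on global sections.

Here homotopy groups are defined by means of families, as above.

**Theorem 3.6.** *Let $\Gamma=\pi_1(M)$ act on $G$ by biholomorphisms preserving $\Omega$, and let $u_0\colon\tilde M\to G$ be a smooth equivariant map from the universal cover. Assume that:*

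*i.) the two-form on $M$ defined by $u_0^*\Omega$ is cohomologous to $\omega$;*

*ii.) the symplectic bundle $u_0^*TG/\Gamma$ is isomorphic to $T_{\mathbb C}M$.*

*Then $u_0$ is equivariantly homotopic to a smooth map $u$ with $u^*\Omega=\omega$.*

*Proof.* Equivariant maps are sections of the bundle $\mathrm{pr}\colon B=\tilde M\times_\Gamma G\to M$, and $\Omega$ defines a closed form $\Omega_B$ on $B$. Since $H^1(G,\mathbb C)=H^2(G,\mathbb C)=0$, the map $\mathrm{pr}^*$ is an isomorphism on $H^2$, with inverse $u_0^*$. By i.) there is a complex one-form $\eta$ with $d\eta=\Omega_B-\mathrm{pr}^*\omega$.

Let $\mathcal S$ be the sheaf on $M$ of pairs $(u,f)$, where $u$ is a local section of $B$, $f$ is a complex function, and $u^*\eta+df=0$. Such a pair satisfies $u^*\Omega_B=\omega$.

Over a Darboux ball $U$ we have $B=U\times G$ and $\eta=\lambda-\lambda_0+dk$ for some smooth function $k$. Replacing $f$ by $f+k\circ u$ identifies $\mathcal S|_U$ with the sheaf of solutions on $U$. It follows from Proposition 3.5 that $\mathcal S$ is flexible. Indeed, write a compact set $C$ as a union of compact sets $C_1,\dots,C_l$, each in a Darboux ball. Then extend a homotopy successively from $C_i\cap(C'\cup C_1\cup\dots\cup C_{i-1})$ to $C_i$.

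Let $\mathcal R\to M$ be the fiber bundle whose points over $x$ are the triples $(b,c,L)$. Here $b\in B_x$, $c\in\mathbb C$, and $L$ is a symplectic isomorphism from $(T_{\mathbb C}M)_x$ to the vertical tangent space at $b$. The sheaf of continuous sections of $\mathcal R$ is flexible, and its stalks are weakly equivalent to the fibers. Taking values and vertical differentials maps $\mathcal S$ to this sheaf.

This map is a weak equivalence on stalks. To see this, work in a Darboux ball centered at $0$. The germ of $f$ is determined by $u$ and the arbitrary value $f(0)$. Left translation splits off the value $u(0)\in G$. In a holomorphic Darboux chart at the identity of $G$, the homotopy $u(\tau x)/\tau$ retracts the remaining germs onto their differentials at $0$, which form $Sp(2n,\mathbb C)$.

By ii.), $\mathcal R$ has a global section lying over $u_0$. By Gromov's theorem it is homotopic to one that comes from a global section of $\mathcal S$. ∎

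## 4 Darboux Maps that lead to Twist Star Products

Let $u$ be a map as in Theorem 3.6. A $\Gamma$-invariant holomorphic vector field $X$ on $G$ defines the complex vector field $(du)^{-1}(X\circ u)$ on $M$. This operation preserves brackets, as one sees by applying the fields to functions $H\circ u$ with $H$ holomorphic. It also takes the Poisson bivector of $G$ to $\pi$. Therefore *a twist structure on $G$ by $\Gamma$-invariant holomorphic vector fields induces a twist structure on $M$*.

### 4.1 Lie Algebras of the Dimension of the Manifold

**Theorem 4.1.** *Let $\mathfrak g$ be a Lie algebra of dimension $2n$ with a non-degenerate $2$-cocycle $\varpi$. Then $M$ has a twist structure based on $(\mathfrak g,\varpi)$ if and only if (T) holds and there is a $\mathfrak g$-valued Maurer–Cartan form $\theta_0$ with $[\theta_0^*\varpi]=[\omega]$.*

*Proof.* Necessity is Lemma 2.2 with $\mathfrak h=0$.

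Conversely, let $G$ be the simply connected group of $\mathfrak g$, and let $\Omega$ be the left-invariant form defined by $\varpi$. On $\tilde M$, the form $\theta_0$ is the pull-back of the left Maurer–Cartan form under a map $u_0\colon\tilde M\to G$. This map is equivariant for an action of $\Gamma$ by left translations. We have $u_0^*\Omega=\theta_0^*\varpi$, and $u_0^*TG/\Gamma$ is trivial. So Theorem 3.6 applies. The left-invariant vector fields are $\Gamma$-invariant and form a twist structure on $G$. ∎

**Corollary 4.2.** *$M$ has an abelian twist star product if and only if (T) and (C) hold. In that case it has a product (1.1).*

*Proof.* Suppose that $\mathfrak g$ is abelian. In Lemma 2.2 the form $\theta$ is then closed and $\nabla=d$, so $\mathfrak h$ is a constant subspace of $\mathfrak g$. Thus $\theta$ maps $T_{\mathbb C}M$ isomorphically to the constant $2n$-dimensional space $\mathfrak h^\perp$. This gives (T). Its components in a symplectic basis give (C).

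Conversely, closed representatives of the classes in (C) form a Maurer–Cartan form with values in the abelian Lie algebra $\mathbb C^{2n}$. Theorem 4.1 gives commuting vector fields with $\pi=\sum_iX_i\wedge Y_i$. ∎

### 4.2 Arbitrary Lie Algebras

We need two facts about symplectic bundles.

- Stably isomorphic symplectic bundles of rank $2N$ over a manifold of dimension $2N$ are isomorphic. This holds because $BSp(N)\to BSp$ is $(4N+3)$-connected.
- Over a connected finite complex, some multiple of a flat symplectic bundle is trivial. Its rational Chern classes vanish by Chern–Weil theory, so its reduced class in $KSp$ is torsion.

**Theorem 4.3.** *Let $M$ have the homotopy type of a finite complex and satisfy (T′) and (C′). Then $M\times\mathbb R^{2k}$ has a twist star product for all large $k$.*

*Proof.* It suffices to find one $k$, since products of twist structures are twist structures.

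*The flat bundle.* If $E^{\oplus l}$ is trivial, then (T′) shows that $E^{\oplus(l-1)}$ is stably isomorphic to $T_{\mathbb C}M$. Add to it a trivial positive multiple of the flat symplectic bundle $V\oplus V^*$, and a trivial flat bundle. We obtain a flat symplectic bundle $F$ of rank at least $2n$ which is stably isomorphic to $T_{\mathbb C}M$. Let $(F_0,\Omega_F)$ be its fiber and $\sigma\colon\Gamma\to Sp(F_0)$ its holonomy.

Closed representatives of $a$ and $b$ form a closed $F$-valued one-form $\alpha$ with $[\alpha^*\Omega_F]=[\omega]$. On $\tilde M$ write $\alpha=dw_0$. The map $w_0\colon\tilde M\to F_0$ is equivariant for an affine symplectic action with linear part $\sigma$.

Choose $q\ge1$ such that $F^{\oplus q}$ is trivial. Put $W_1=F_0^{\oplus q}$ and $\sigma_1=\sigma^{\oplus q}$. A trivialization is a map $g_0\colon\tilde M\to SL(W_1)$ which is equivariant for left multiplication by $\sigma_1$.

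*The target.* Let $\mathfrak g_1=\mathfrak{gl}(W_1)\ltimes\operatorname{End}(W_1)$, where the first factor acts on the abelian second factor by left multiplication. The form
$$
\varpi_1\big((A,S),(A',S')\big)=\operatorname{tr}(AS'-A'S)
$$
is a non-degenerate coboundary which vanishes on $\mathfrak{gl}(W_1)$. Let $(G_1,\Omega_1)$ be the corresponding simply connected symplectic group. It contains $SL(W_1)$, on which $\Omega_1$ vanishes.

Let $G=G_1\times F_0$ be the direct product, with the form $\Omega_1+\Omega_F$. Let $\Gamma$ act on $G_1$ by left multiplication with $\sigma_1$, and on $F_0$ by the affine action above. Put $2n+2k=\dim G$.

The map $(g_0,w_0)$, extended constantly along $\mathbb R^{2k}$, satisfies the hypotheses of Theorem 3.6 for $M\times\mathbb R^{2k}$. Condition i.) holds by the choice of $\alpha$. The bundle in condition ii.) is the sum of $F$ and a trivial bundle, so it is stably isomorphic, hence isomorphic, to the complexified tangent bundle. It remains to find a twist structure on $G$ by $\Gamma$-invariant vector fields.

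*The twist structure.* Give $W=W_1\oplus W_1^*$ the form $\Omega_W((v,\eta),(v',\eta'))=\eta'(v)-\eta(v')$. Through the quotient map $\mathfrak g_1\to\mathfrak{gl}(W_1)$, the group $G_1$ acts symplectically on $W$. Using the first summand of $W_1$, the map $v\mapsto(v,\tfrac12\Omega_F(\cdot,v))$ embeds $F_0$ symplectically in $W$ and intertwines $\sigma$ with $\sigma_1$. Let $P\colon W\to F_0$ be the symplectic projection. It is $\Gamma$-equivariant.

Put $\mathfrak g=\mathfrak g_1\ltimes W$ and $\varpi=\varpi_1+\Omega_W$. This is a non-degenerate cocycle, because $\Omega_W$ is invariant. Let $x\in\mathfrak g_1$ act on $G$ by its left-invariant vector field $x^L$ on $G_1$. Let $y\in W$ act by
$$
\phi(y)(g,w)=(0,P(gy)).
$$
These fields are $\Gamma$-invariant. They satisfy $[\phi(y),\phi(y')]=0$ and $[x^L,\phi(y)]=\phi(xy)$, so they define an action of $\mathfrak g$.

Finally, $\phi(\varpi_1^{-1})=\Omega_1^{-1}$ and
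$$
\phi(\Omega_W^{-1})=(Pg\otimes Pg)\,\Omega_W^{-1}=(P\otimes P)\,\Omega_W^{-1}=\Omega_F^{-1}.
$$
Thus $\phi(\varpi^{-1})$ is the Poisson bivector of $G$. ∎

Corollary 4.2 is part i.) of the Main Theorem. Proposition 2.3 and Theorem 4.3 give part ii.). Since (T′) and (C′) for $M\times\mathbb R^{2k}$ restrict to $M$, these two conditions characterize the manifolds of finite homotopy type which have a twist star product after stabilization.

## 5 Obstructions and Examples of Twist Star Products

We now prove part iii.) and make the criteria explicit in low dimensions.

### 5.1 Simply Connected Manifolds

**Theorem 5.1.** *For simply connected $M$ the following are equivalent:*

*i.) $M$ has a twist star product;*

*ii.) $\omega$ is exact and (T) holds;*

*iii.) $M$ has a global Weyl–Moyal product.*

*Proof.* On a simply connected manifold every flat bundle is trivial and has vanishing $H^1$. So (C′) says that $\omega$ is exact. Condition (T′) says that $T_{\mathbb C}M$ is stably trivial, hence trivial. Proposition 2.3 therefore shows that i.) implies ii.). Corollary 4.2 shows that ii.) implies iii.), and (1.1) is a twist star product. ∎

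**Corollary 5.2.** *If $M$ has a twist star product, then $\omega$ is exact on the universal cover, and all rational Pontryagin classes of $M$ vanish. If $M$ is also compact, then $\pi_1(M)$ is infinite.*

*Proof.* Twist structures lift to coverings, so Theorem 5.1 applies to $\tilde M$. A symplectic form on a compact manifold is not exact, so $\tilde M$ is not compact. The Pontryagin classes vanish by (T′). ∎

In particular, complex projective spaces, flag manifolds and K3 surfaces have no twist star product for any real or complex Lie algebra. Exactness alone does not suffice. The cotangent bundle $T^*\mathbb{CP}^2$ has $p_1\ne0$ and hence no twist star product. On the other hand, $T^*Q$ has a global Weyl–Moyal product whenever $TQ\otimes\mathbb C$ is stably trivial, for example when $Q$ is a sphere.

### 5.2 The Sphere and the Pretzel Surfaces

The space $BSp(n)$ is $3$-connected, and $c_2\colon BSp(n)\to K(\mathbb Z,4)$ is $5$-connected. So (T) always holds in dimension two. In dimension four it is equivalent to $p_1(M)=0$.

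**Theorem 5.3.** *A symplectic surface has a twist star product if and only if it is not the sphere. In that case it has a global Weyl–Moyal product.*

*Proof.* The sphere is excluded by Corollary 5.2. On a non-compact surface $[\omega]=0$. On a compact surface of positive genus every class in $H^2$ is a product of two classes in $H^1$. So (C) holds in both cases, and Corollary 4.2 applies. ∎

This completes the proof of the Main Theorem.

**Example 5.4.** For compact surfaces there is a direct formula. Choose a complex structure on a surface of genus $g\ge1$ and two holomorphic one-forms $\alpha,\beta$ without common zeros. Then
$$
i(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta)=i(\alpha+\bar\beta)\wedge(\bar\alpha-\beta)
$$
is a real area form, and both factors on the right are closed. The dual complex vector fields commute and give a product (1.1). By Moser's theorem, every area form is isomorphic to a constant multiple of this one. Thus the obstruction of [3, 23] for $g>1$ depends on the Lie algebra being real, while the one for the sphere does not.

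**Remark 5.5.** On a compact surface of positive genus, *every* star product is equivalent to a twist star product. Indeed, $H^2$ is spanned by $[\omega]$, so any two star products are equivalent after a substitution $\hbar\mapsto\hbar+O(\hbar^2)$ [16]. Such a substitution takes (1.1) to another twist star product.

### 5.3 Manifolds of Dimension Four

Corollary 4.2 and the signature theorem give the following.

**Theorem 5.6.** *A compact symplectic four-manifold has an abelian twist star product if and only if its signature is zero and $[\omega]=a_1\cup b_1+a_2\cup b_2$ with $a_i,b_i\in H^1(M,\mathbb C)$. A non-compact one has such a product if and only if the second condition holds. In particular, every exact symplectic four-manifold has a global Weyl–Moyal product.*

**Example 5.7.** Let $M$ be an oriented surface bundle with compact base of positive genus and compact fiber of genus at least two. Assume that the monodromy acts trivially on the homology of the fiber. Then the signature is zero, and the classes of degree one on the fiber extend to $M$.

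Choose real classes $a_1,b_1$ on $M$ whose product is positive on the fiber, and $a_2,b_2$ on the base with positive product. Thurston's construction [22] gives a symplectic form in the class $a_1\cup b_1+K\,a_2\cup b_2$ for large $K$. Each of these forms has a global Weyl–Moyal product.

**Example 5.8.** The Kodaira–Thurston manifold is a compact quotient of a nilpotent symplectic Lie group, so it has a twist star product. Its first Betti number is three, so (C) would force $[\omega]^2=0$. Hence it has no abelian twist star product. The flat bundles in (C′) therefore cannot be replaced by trivial ones of rank $n$.
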